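\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}{Open Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Embedding Tree Ising Models into Low Dimensional $\ell_1$:\\
A Short Proof via Correlations and Folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Most of the dimension reduction available in Euclidean space fails in $\ell_1$, so positive
results there must exploit structure in the point set. Charikar, Compton and Pabbaraju found
such structure in tree Ising models. They proved that the disagreement probabilities of the $n$
variables of any such model, with arbitrary external field, can be realized up to a constant
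factor by points in $O(\log^2 n)$-dimensional $\ell_1$.

In this work, we give a short, self-contained proof of their theorem. Expanding a square reduces
the problem to a tree metric truncated at $1$, and a deterministic folding map reduces that to
four ordinary tree metrics. Since both reductions increase the dimension by only a constant
factor, they can also be combined with the tree embedding of Lee, de Mesmay and Moharrami. This
improves the dimension to the optimal $O(\log n)$ and settles the open problem of Charikar,
Compton and Pabbaraju on the dimension of truncated tree metrics.

\tableofcontents

\section{Introduction}

There are $n$-point subsets of $\ell_1$ for which every constant distortion embedding into
$\ell_1$ needs $n^{\Omega(1)}$ dimensions \cite{BC05}. To look for subsets that behave better,
Charikar, Compton and Pabbaraju \cite{CCP23} wrote $\ell_1$ metrics in the form
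$\Pr_D[X_i\ne X_j]$, for a distribution $D$ on binary variables, and asked which distributions
give low-dimensional metrics. Their main theorem says that when $D$ is a tree Ising model,
$O(\log^2 n)$ dimensions suffice for constant distortion.

Their proof, the only one we are aware of, has two long parts. The first develops a calculus of
``Bernoulli randomness'' and uses it to reduce the problem to a tree metric truncated at a cap
that varies from vertex to vertex. The second embeds that metric with a randomized
``Build-Clean'' algorithm. The variable cap comes from the external field: without a field, a
fixed cap is enough. This raises the question: \emph{Is a tree Ising model with an external
field any harder to embed than an ordinary tree?}

We show that, up to constant factors, it is not. If distance along the tree is measured by the
decay of the \emph{correlation coefficient}, then the cap is always $1$. The field is accounted
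for afterwards, by multiplying each embedded point by the variance of its variable and recording
its mean. The fixed cap is in turn removed by folding the tree. The whole proof is contained in
Sections~\ref{sec:ising} and~\ref{sec:fixed}. It needs no Bernoulli randomness, variable caps,
hashing or boosting, and its only random construction is that of a binary code.

\paragraph*{Related Work:}
Charikar and Sahai \cite{CS02} embedded tree metrics into $O(\log^2 n)$-dimensional $\ell_1$
using caterpillar decompositions. We include a short proof of the constant distortion case of
their result, using a standard variant of the heavy path decomposition (see \cite{HT84}). Lee,
de Mesmay and Moharrami \cite{LMM13} reduced the dimension to $O(\log n)$. Truncated lines were
embedded by Abraham, Filtser, Gupta and Neiman \cite{AFGN22} using a sawtooth function, and
truncated trees by Filtser \cite{Fil20}, in high dimension.

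Several of our ingredients have precedents. From \cite{CCP23} we keep the plan of treating
marginals, signs and a capped tree metric separately, including the use of a parity coordinate
for the signs. The product formula for correlations on binary trees is classical (see, e.g.,
\cite{DG01,ZS12}). Scaling a bounded embedding of a truncated metric is the usual way to embed a
cone; compare the treatment of the cone over $L_1$ by Mendel and Naor \cite{MN15}. Our folding
map applies the sawtooth of \cite{AFGN22} to shifted annuli in the style of \cite{KPR93}, and it
can be seen as a deterministic relative of Build-Clean. Other ways of folding trees appear in
\cite{LMM13,EN19}. What we add is the reduction from arbitrary external fields to a fixed cap,
and the reduction from a fixed cap to four uncapped trees.

\section{Overview of Results}

We state all dimensions in terms of the dimension needed for ordinary trees. Let $K(n)$ be the
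least $k$ such that every weighted tree on at most $n$ vertices, with path metric $t$, has a map
$f$ from its vertices to $\R^k$ satisfying
\begin{equation}\label{eq:K}
  \tfrac14\, t(x,y)\le \|f(x)-f(y)\|_1\le t(x,y)\qquad\text{for all }x,y.
\end{equation}
Lemma~\ref{lem:tree} proves from scratch that $K(n)=O(\log^2 n)$.

\subsection{Embedding Probability Distributions}

The following is the main theorem of \cite{CCP23}, with an explicit distortion.

\begin{restatable}[Embedding Tree Ising Models]{theorem}{thmising}\label{thm:ising}
Let $D$ be any tree Ising model on $X_1,\dots,X_n$, with arbitrary interactions and external
field. The metric $d_D(i,j)=\Pr_D[X_i\ne X_j]$ embeds into $\ell_1$ with distortion at most
$448$ and dimension $4K(2n)+2=O(\log^2 n)$.
\end{restatable}

The same then holds for every multiple $c\cdot d_D$. The proof starts from the identity
$\Pr[X_i\ne X_j]=\E[(X_i-X_j)^2]$. If $p_i$ and $v_i$ are the mean and variance of $X_i$, and
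$\rho_{ij}$ is the correlation coefficient, it shows that $d_D(i,j)$ is within a constant factor
of
\[
  |p_i-p_j|+\min(v_i,v_j)\,(1-\rho_{ij}).
\]
Correlations multiply along the tree, so $1-\rho_{ij}$ is, apart from signs, comparable to a
tree metric capped at $1$. Given bounded vectors $u_i$ whose distances approximate
$1-\rho_{ij}$, our embedding is $i\mapsto(3p_i,\,v_iu_i)$.

\subsection{Truncated Tree Metrics}

The vectors $u_i$ come from the next theorem. By rescaling, it applies to any fixed cap.

\begin{restatable}[Fixed cap tree into $\ell_1$]{theorem}{thmfixed}\label{thm:fixed}
Every weighted tree on $n$ vertices, with path metric $t$, has a map $g$ from its vertices to
$\R^{4K(2n)}$ such that, for all $x,y$,
\[
  \|g(x)\|_1\le1\qquad\text{and}\qquad
  \tfrac1{32}\min(t(x,y),1)\le\|g(x)-g(y)\|_1\le2\min(t(x,y),1).
\]
\end{restatable}

To prove it, we send a point down the tree and let its image follow for one unit of length, then
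retrace its steps for one unit, and so on periodically. Gluing together all the places where a
period begins gives a tree of radius at most $1$. Four shifts of the period suffice to separate
every pair of points.

Sections~\ref{sec:lipschitz} and~\ref{sec:discussion} give two consequences that are not needed
for Theorem~\ref{thm:ising}. The first recovers the theorem of \cite{CCP23} on Lipschitz caps.
The second substitutes the bound $K(n)=O(\log n)$ of \cite{LMM13} to obtain the optimal
dimension throughout.

\section{Preliminaries and Notation}

\subsection{Tree Ising Models}

A \emph{tree Ising model} on a tree $T$ with vertices $1,\dots,n$ is a distribution on
$\{0,1\}^n$ of the form
\[
  \Pr_D(X_1,\dots,X_n)\propto
  \exp\Big(\sum_{\{i,j\}\in E(T)}\beta_{ij}(-1)^{X_i+X_j}+\sum_i\gamma_i(-1)^{X_i}\Big),
\]
for real parameters $\beta_{ij}$ and $\gamma_i$. We use only the \emph{Markov property}, which
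follows from this factorization: if $k$ lies on the path between $i$ and $j$, then $X_i$ and
$X_j$ are independent given $X_k$. The proof therefore also covers binary Bayesian networks on a
tree directed away from a root, even when some transitions are deterministic.

Write $p_i=\E[X_i]$ and $v_i=p_i(1-p_i)$, and note that
\begin{equation}\label{eq:var}
  |v_i-v_j|=|p_i-p_j|\,|1-p_i-p_j|\le|p_i-p_j|.
\end{equation}
Let $Y_i=(X_i-p_i)/\sqrt{v_i}$, with $Y_i=0$ if $v_i=0$. For $i\ne j$, the \emph{correlation} is
$\rho_{ij}=\E[Y_iY_j]\in[-1,1]$. For an edge $e=\{i,j\}$ we also write $\rho_e$.

\subsection{Metric Spaces of Interest}

Weighted trees have nonnegative edge lengths, and we allow distinct points of a metric to be at
distance zero. The notation $e\in(i\to j)$ ranges over the edges of the path from $i$ to $j$. In
a rooted tree, every point counts as its own ancestor, and a path is \emph{vertical} if it joins
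a point to one of its ancestors. A map $F$ embeds a metric $d$ into $\ell_1$ with
\emph{distortion} at most $\alpha$ if
$\lambda\, d(x,y)\le\|F(x)-F(y)\|_1\le\alpha\lambda\, d(x,y)$ for some $\lambda>0$ and all
$x,y$. We assume $n\ge2$ throughout.

\section{General Tree Ising Models Reduce to Fixed Cap Tree Metrics}\label{sec:ising}

In this section we deduce Theorem~\ref{thm:ising} from Theorem~\ref{thm:fixed}. The first lemma
holds for any two binary random variables.

\begin{lemma}[Distance from correlation]\label{lem:pair}
Let $i\ne j$ with $v_i\le v_j$, and put $\delta=|p_i-p_j|$. Then
\[
  \max\big(\delta,\ 2v_i(1-\rho_{ij})\big)\le d_D(i,j)\le3\delta+2v_i(1-\rho_{ij}).
\]
\end{lemma}

\begin{proof}
First, $\delta=|\E[X_i-X_j]|\le\E|X_i-X_j|=d_D(i,j)$. Next, with $a=\sqrt{v_i}$ and
$b=\sqrt{v_j}$,
\begin{align*}
  d_D(i,j)=\E[(X_i-X_j)^2]&=\delta^2+a^2+b^2-2\rho_{ij}ab\\
  &=2v_i(1-\rho_{ij})+\delta^2+(b-a)(b+a-2\rho_{ij}a).
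\end{align*}
Since $|2\rho_{ij}a|\le b+a$, the last term lies between $0$ and $2(v_j-v_i)$, which is at most
$2\delta$ by \eqref{eq:var}. Together with $\delta^2\le\delta$, this gives the two remaining
bounds.
\end{proof}

The Markov property enters only through the following classical fact.

\begin{lemma}[Correlations multiply]\label{lem:product}
For $i\ne j$, we have $\rho_{ij}=\prod_{e\in(i\to j)}\rho_e$.
\end{lemma}

\begin{proof}
Let $k$ be an interior vertex of the path. As $X_k$ is binary, every mean-zero function of $X_k$
is a multiple of $Y_k$. Hence $\E[Y_i\mid X_k]=\rho_{ik}Y_k$, where the coefficient is found by
multiplying by $Y_k$ and taking expectations (if $v_k=0$, both sides vanish). By the Markov
property, $\rho_{ij}=\E\big[\E[Y_i\mid X_k]\,Y_j\big]=\rho_{ik}\rho_{kj}$. Now induct on the
number of edges.
\end{proof}

\begin{lemma}[Embedding correlations]\label{lem:corr}
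There are $u_1,\dots,u_n\in\R^{4K(2n)+1}$ with $\|u_i\|_1\le2$ such that, for $i\ne j$,
\[
  \tfrac1{32}(1-\rho_{ij})\le\|u_i-u_j\|_1\le4(1-\rho_{ij}).
\]
\end{lemma}

\begin{proof}
Give each edge the length $w_e=1-|\rho_e|\in[0,1]$. Let $t$ be the resulting path metric, and
let $g$ be the map from Theorem~\ref{thm:fixed}. Root the tree. Set $\varepsilon_i=-1$ if the
path from the root to $i$ has an odd number of edges with $\rho_e<0$, and $\varepsilon_i=1$
otherwise. We take $u_i=(\varepsilon_i,g(i))$, which has norm at most $2$. By
Lemma~\ref{lem:product},
\[
  \rho_{ij}=\varepsilon_i\varepsilon_j\prod_{e\in(i\to j)}(1-w_e).
\]
If $\varepsilon_i\ne\varepsilon_j$, then $1-\rho_{ij}\in[1,2]$ and $\|u_i-u_j\|_1\in[2,4]$, so
the claim holds. If $\varepsilon_i=\varepsilon_j$, then
$\max(1-t(i,j),0)\le\rho_{ij}\le\exp(-t(i,j))$, and so
\[
  \tfrac12\min(t(i,j),1)\le1-\rho_{ij}\le\min(t(i,j),1).
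\]
In this case $\|u_i-u_j\|_1=\|g(i)-g(j)\|_1$, and the claim follows from
Theorem~\ref{thm:fixed}.
\end{proof}

It remains to scale each vector by the corresponding variance.

\thmising*

\begin{proof}
Define $F(i)=(3p_i,\,v_iu_i)$. Fix $i\ne j$ with $v_i\le v_j$, and put $\delta=|p_i-p_j|$. We
have
\[
  v_iu_i-v_ju_j=v_i(u_i-u_j)-(v_j-v_i)u_j,
\]
and the last vector has norm at most $2\delta$ by \eqref{eq:var}. The first coordinate of $F$
contributes exactly $3\delta$. Lemma~\ref{lem:corr} therefore gives
\[
  \delta+\tfrac1{32}v_i(1-\rho_{ij})\le\|F(i)-F(j)\|_1\le5\delta+4v_i(1-\rho_{ij}).
\]
By Lemma~\ref{lem:pair}, the left side is at least $d_D(i,j)/64$ and the right side is at most
$7d_D(i,j)$. The distortion is thus at most $64\cdot7=448$.
\end{proof}

\section{Fixed Cap Tree Metrics}\label{sec:fixed}

We first bound $K(n)$, and then handle the cap. Neither step uses Section~\ref{sec:ising}.

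\subsection{Uncapped Tree Metrics}

\begin{lemma}[Tree into $\ell_1$, cf.\ \cite{CS02}]\label{lem:tree}
$K(n)\le\lceil16\ln n\rceil\,(\lfloor\log_2n\rfloor+1)$.
\end{lemma}

\begin{proof}
Root the tree, and give an edge \emph{rank} $\lfloor\log_2m\rfloor$ if there are $m$ vertices
below it. Ranks do not increase going down. An edge of rank $q$ has at most one child edge of
rank $q$, since two would put at least $2^{q+1}$ vertices below it. So the edges split into
fewer than $n$ maximal vertical paths of constant rank, which we call \emph{caterpillars}. The
path from the root to a vertex $x$ uses at most one caterpillar of each rank, and it uses an
initial segment of that caterpillar. Let $a_C(x)\ge0$ be the length it uses on $C$. The path
from $x$ to $y$ is the symmetric difference of their root paths, and initial segments of $C$ are
nested, so
\begin{equation}\label{eq:cat}
  t(x,y)=\sum_C|a_C(x)-a_C(y)|.
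\end{equation}

Let $k=\lceil16\ln n\rceil$. Choose a vector $z_C\in\{\pm1/k\}^k$ for each caterpillar so that
any two differ in at least $k/4$ coordinates. Such vectors exist: for a uniformly random choice,
Hoeffding's inequality shows that a given pair fails with probability at most
$e^{-k/8}\le n^{-2}$. For $a,b\ge0$ and $C\ne C'$, we then have
\begin{equation}\label{eq:code}
  \|az_C-bz_C\|_1=|a-b|\qquad\text{and}\qquad
  \tfrac14(a+b)\le\|az_C-bz_{C'}\|_1\le a+b.
\end{equation}
For each rank $q\in\{0,\dots,\lfloor\log_2n\rfloor\}$, let $f_q(x)=\sum_Ca_C(x)z_C$, where the
sum is over caterpillars of rank $q$. This sum has at most one nonzero term. By \eqref{eq:code},
$\|f_q(x)-f_q(y)\|_1$ is therefore between $\frac14$ and $1$ times the contribution of rank $q$
to \eqref{eq:cat}. The concatenation of the maps $f_q$ satisfies \eqref{eq:K}.
\end{proof}

\subsection{Fixed Cap Tree Metrics Reduce to Uncapped Tree Metrics}

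\begin{lemma}[Folding]\label{lem:fold}
Let $(T,t)$ be a weighted tree on $n$ vertices. For $s=1,2,3,4$, there are a weighted tree
$(T_s,t_s)$ on at most $2n$ vertices, a root $o_s$ of $T_s$, and a map $\pi_s$ from the vertices
of $T$ to those of $T_s$, such that for all $x,y$:
\begin{enumerate}
  \item[(a)] \emph{Small radius:} $t_s(o_s,\pi_s(x))\le1$ for every $s$.
  \item[(b)] \emph{No overestimation:} $t_s(\pi_s(x),\pi_s(y))\le t(x,y)$ for every $s$.
  \item[(c)] \emph{No underestimation:} $t_s(\pi_s(x),\pi_s(y))\ge\frac12\min(t(x,y),1)$ for
  some $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Contract edges of length zero, root $T$, and regard each edge as a line segment. Given $s$,
attach a new segment of length $s/2$ above the root, and measure depth from its top. Write the
depth of a point $x$ as $2m+r$, where $m$ is an integer and $r=r_s(x)\in[0,2)$.

The points with $r\le1$ form finitely many subtrees of height at most $1$. Each has a unique
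highest point, at which $r=0$. Glue all these highest points into one point $o_s$, and call the
resulting tree $T_s$. Define
\[
  \pi_s(x)=\text{the ancestor of $x$ at depth }2m+\min(r,\,2-r),
\]
viewed as a point of $T_s$. Part (a) is immediate.

For (b), cut the path from $x$ to $y$ into vertical segments, each with depths in an interval
$[q,q+1]$ for an integer $q$. If $q$ is even, $\pi_s$ maps the segment to its own copy in $T_s$.
If $q$ is odd, let $z$ be the ancestor of the segment at depth $q$. Then $\pi_s$ sends the point
at distance $a\in[0,1]$ below $z$ to the point at distance $a$ from $z$ on the path from $z$ to
$o_s$. (This includes $a=1$, where the image is $o_s$.) In both cases $\pi_s$ is an isometry on
the segment, and the triangle inequality gives (b).

For (c), suppose that $x$ is at least as deep as $y$, and let $L=\frac12\min(t(x,y),1)$. Let $I$
be the segment of ancestors of $x$ at distance less than $L$ from $x$. The least common ancestor
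of $x$ and $y$ is at distance at least $t(x,y)/2\ge L$ from $x$, so no point of $I$ is an
ancestor of $y$. The four numbers $r_s(x)$ are equally spaced modulo $2$, so we can choose $s$
with $r_s(x)\in[\frac12,1)$. Then $\pi_s(x)=x$. Since $L\le r_s(x)$, the segment $I$ lies on the
path in $T_s$ from $o_s$ to $\pi_s(x)$, and it avoids $o_s$. On the other hand, every point
except $o_s$ on the path from $o_s$ to $\pi_s(y)$ is an ancestor of $y$ in $T$, so that path
misses $I$. Hence $I$, which has length $L$, lies on the path from $\pi_s(x)$ to $\pi_s(y)$.

Finally, keep only the part of $T_s$ spanned by $o_s$ and the images of the $n$ original
vertices. These at most $n+1$ points include all of its leaves, so it has at most $n-1$ branch
points. Taking both kinds of points as vertices gives at most $2n$ vertices.
\end{proof}

\thmfixed*

\begin{proof}
Let $f_s$ map the tree $T_s$ of Lemma~\ref{lem:fold} into $\R^{K(2n)}$ as in \eqref{eq:K},
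translated so that $f_s(o_s)=0$. Put
\[
  g(x)=\tfrac14\big(f_1(\pi_1(x)),\dots,f_4(\pi_4(x))\big).
\]
Part (a) gives $\|g(x)\|_1\le1$. Together with (b), this gives
$\|g(x)-g(y)\|_1\le\min(t(x,y),2)\le2\min(t(x,y),1)$. Part (c) gives
$\|g(x)-g(y)\|_1\ge\frac14\cdot\frac14\cdot\frac12\min(t(x,y),1)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:ising}.

\section{Lipschitz Cap Tree Metrics}\label{sec:lipschitz}

Although we have bypassed Lipschitz caps, the same scaling argument embeds them as well. This
recovers the result for which \cite{CCP23} introduced Build-Clean.

\begin{corollary}[Lipschitz cap tree into $\ell_1$]\label{cor:lip}
Let $(T,t)$ be a weighted tree on $n$ vertices, and let $M$ be a nonnegative function on its
vertices with $|M(x)-M(y)|\le t(x,y)$. Then $\min\big(t(x,y),\max(M(x),M(y))\big)$ embeds into
$\ell_1$ with $O(1)$ distortion and dimension $4K(2n)+1$.
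\end{corollary}

\begin{proof}
Contract edges of length zero. Replace each length $w_e$ by $w_e/(w_e+m_e)$, where $m_e$ is the
smaller cap at the two ends of $e$. Let $t'$ be the new path metric, and let $g$ be its map from
Theorem~\ref{thm:fixed}. Put $G(x)=(2M(x),\,M(x)g(x))$. Fix $x,y$ with $\mu:=M(x)\ge M(y)$. As
in the proof of Theorem~\ref{thm:ising}, $\|G(x)-G(y)\|_1$ is within a constant factor of
\[
  Q=\mu-M(y)+M(y)\min(t'(x,y),1).
\]
We compare $Q$ with $\min(t(x,y),\mu)$. Both vanish if $\mu=0$, so assume $\mu>0$.

\textbf{Case 1:} $t(x,y)\le\mu/2$. All caps on the path lie in $[\mu/2,3\mu/2]$, so
$w_e+m_e\in[\mu/2,2\mu]$ on each of its edges. Thus
$t(x,y)/(2\mu)\le t'(x,y)\le2t(x,y)/\mu\le1$. Since $\mu/2\le M(y)\le\mu$ and
$\mu-M(y)\le t(x,y)$, we get $t(x,y)/4\le Q\le3t(x,y)$.

\textbf{Case 2:} $t(x,y)>\mu/2$. The edges of the path that begin within distance $\mu/2$ of $x$
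have total length at least $\mu/2$, and they satisfy $m_e\le3\mu/2$. The function
$w\mapsto w/(w+3\mu/2)$ is increasing and subadditive, so $t'(x,y)\ge1/4$. Hence
$\mu/4\le Q\le\mu$, while $\mu/2\le\min(t(x,y),\mu)\le\mu$.
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

\subsection{Optimal Dimension}

The proofs above are self-contained. We now bring in one outside result, Theorem~1.1 of
\cite{LMM13}: for every $\epsilon>0$ there is a constant $C(\epsilon)$ such that every $n$-point
tree metric embeds into $\ell_1$ with distortion $1+\epsilon$ and dimension at most
$C(\epsilon)\log n$. In particular, $K(n)=O(\log n)$.

\begin{corollary}[Optimal dimension]\label{cor:opt}
Tree Ising model metrics, fixed cap tree metrics and Lipschitz cap tree metrics on $n$ points
all embed into $\ell_1$ with $O(1)$ distortion and $O(\log n)$ dimensions. For each of the three
classes, $\Omega(\log n)$ dimensions are necessary for constant distortion.
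\end{corollary}

\begin{proof}
For the upper bounds, substitute $K(2n)=O(\log n)$ into Theorems~\ref{thm:ising}
and~\ref{thm:fixed} and Corollary~\ref{cor:lip}. For the lower bounds, each class contains $n$
equidistant points: take independent fair bits, or a tree with unit lengths and cap $1$. Suppose
these points are mapped to $\R^k$ with all distances in $[1,\alpha]$. The open balls of radius
$\frac12$ around them are disjoint and lie in a ball of radius $\alpha+\frac12$. Comparing
volumes gives $n\le(2\alpha+1)^k$.
\end{proof}

The question in \cite[Section~7.2]{CCP23} asks for the minimum dimension of a constant
distortion embedding of truncated tree metrics. By Corollary~\ref{cor:opt}, the answer is
$\Theta(\log n)$.

\subsection{Embedding Probability Distributions}

Lemma~\ref{lem:pair} and the final scaling step do not use the tree. So for any binary
distribution, $d_D$ has a low-dimensional embedding whenever $1-\rho_{ij}$ has one. It is
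Lemma~\ref{lem:product} that can fail when a variable has several parents, and we do not resolve
the questions of \cite{CCP23} about polytrees and networks of treewidth $2$. Both of our
reductions also lose a constant factor in the distortion, and we do not know whether this loss
is necessary.

\begin{openproblem}
For every fixed $\epsilon>0$, does every tree Ising model metric on $n$ variables embed into
$\ell_1$ with distortion $1+\epsilon$ and $O(\log n)$ dimensions?
\end{openproblem}

\end{document}
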